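\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\rmdet}{\mathrm{det}}
\newcommand{\bbeta}{\overline{\beta}}
\newcommand{\isomto}{\overset{\sim}{\rightarrow}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Forest bases by partial fractions]
{Forest bases for twisted cohomology by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henderson found bases, indexed by forests, for the cohomology of the
configuration space of $\C^\times$ with coefficients in the local system of
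a monomial with rational exponents. We give a direct proof of his theorem,
consisting of a three-term identity and a partial fraction expansion in one
variable. It uses no Brieskorn or Orlik--Solomon theory, and it allows
arbitrary complex exponents. We also give short proofs of his two
descriptions of the action of the symmetric group, by induction from
one-dimensional characters and by induction from a wreath product.
\end{abstract}
\maketitle

\section{Introduction}
Let $n$ be a positive integer, and consider the configuration space
\[ T(1,n):=\{(z_1,\dots,z_n)\in(\C^\times)^n\mid z_i\neq z_j
\text{ for }i\neq j\}. \]
Its algebra $\Omega^\bullet(T(1,n))$ of regular differential forms contains
\[ \omega_i:=\frac{dz_i}{z_i}\qquad\text{and}\qquad
\omega_{i,j}:=\frac{dz_i-dz_j}{z_i-z_j}. \]
A vector $a\in\C^n$ defines a connection
$\nabla_a:=d+\sum a_i\omega_i\wedge{}$, whose flat sections form a local
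system $\CalL_a$. The variety is smooth and affine and the connection has
regular singularities, so the algebraic de Rham theorem
\cite[II.6]{deligne} gives a natural isomorphism
\begin{equation}\label{derhameqn}
H^p(T(1,n),\CalL_a)\cong H^p(\Omega^\bullet(T(1,n)),\nabla_a).
\end{equation}
As in \cite{henderson}, the problem is to compute the right-hand side.

For rational $a_i$ this was done by Henderson
\cite[Theorem 4.5]{henderson}. Take a rooted forest $F$ on
$\{1,\dots,n\}$, with each root declared open or closed, such that the $a_i$
have an integer sum over every tree. Henderson attaches to $F$ an explicit
form $\bbeta(F)$. He proves that these forms are $\nabla_a$-closed, that
their span maps isomorphically to the cohomology, that the forests with
increasing edges give a basis of the span, and that the permutations fixing
$a$ permute the forms with explicit signs. His proof takes place on the
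finite cover
\[ T(r,n):=\{(y_1,\dots,y_n)\in(\C^\times)^n\mid y_i^r\neq y_j^r
\text{ for }i\neq j\}, \]
where $r$ is a common denominator of the $a_i$. There he applies Brieskorn's
theorem and the no-broken-circuit basis theorem for Orlik--Solomon algebras
(see \cite{orlikterao}). He then projects the basis onto an isotypic
component for the covering group, decides which projections survive, and
evaluates sums over roots of unity to bring them back to $T(1,n)$.

We prove all four assertions, for all $a\in\C^n$, by a calculation in the
complex \eqref{derhameqn} itself (Theorem \ref{mainthm}). After
multiplication by $\prod z_i^{a_i}$, the form $\bbeta(F)$ is a product of
closed factors, one for each vertex. Expansion in partial fractions with
respect to $z_1$ splits the complex into an acyclic summand and one smaller
complex of the same kind for each possible factor at the vertex $1$
(Proposition \ref{splitprop}). Iterating produces the basis. A three-term
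identity between the factors shows that the span of the basis is independent
of the order of the variables, so it contains the form of every forest
(Proposition \ref{spanprop}). The whole argument is in Sections 2 and 3. It
needs no covering group, no theorem on arrangements, and no long exact or
spectral sequence.

Several of the ideas have earlier sources. Forgetting one point at a time is
Arnold's method for $a=0$ \cite{arnold}. The introduction of
\cite{henderson} reports, without carrying it out, a referee's proposal to
avoid the cover by applying Cohen's deletion-restriction sequence
\cite{cohen} to one hyperplane after another. Our recursion merges exponents
as that one would, but comes from a direct sum decomposition of the complex.
Felder, Rim\'anyi and Varchenko \cite{frv} attach to the edges of a tree
elliptic forms which depend on a `load' and satisfy a three-term identity;
our factors are trigonometric analogues of theirs, and we borrow the word.
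Levin and Varchenko \cite{lv} showed, using Orlik--Solomon theory and
deletion-restriction, that the elliptic forms give the twisted cohomology
when no load can be a period. Here integer loads must be allowed. For general
methods relating the cohomology of configuration spaces to set partitions,
see \cite{totaro} and \cite{petersen}.

Section 4 deduces the other results of \cite{henderson} on the action of
$S_n$ when all $a_i$ are equal: the decomposition into representations
induced from one-dimensional characters (Corollary \ref{indcor}), and the
induction formula first found in \cite{torus} (Corollary \ref{wreathcor}).
The cohomology of the cover, which appears in the latter, is now obtained as
a consequence of the basis theorem. We include a proof of the one theorem of
Lehrer and Solomon \cite{ls} that is needed. Beyond \eqref{derhameqn} and its
untwisted version for the cover, we assume only elementary facts about
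induced representations.

\section{Differential forms attached to forests}
Put $z_i=e^{t_i}$, so that $z_i^c=e^{ct_i}$ and $z^a:=\prod z_i^{a_i}$ are
single-valued functions of $t\in\C^n$. Multiplication by $z^a$ identifies
$(\Omega^\bullet(T(1,n)),\nabla_a)$ with the complex
\[ \Omega_a:=z^a\,\Omega^\bullet(T(1,n)) \]
of meromorphic forms in $t$, whose differential is the ordinary $d$. The
group $S_n$ acts on forms by $w.t_i=t_{w(i)}$, and the identification
commutes with every $w$ that fixes $a$.

Order $\C$ lexicographically, by real and then imaginary part. This order is
invariant under translation, so $\lfloor c\rfloor$, $\lceil c\rceil$ and
$\{c\}:=c-\lfloor c\rfloor$ are defined for all $c\in\C$ and have their usual
properties. In particular $\{c\}+\{-c\}=1$ for $c\notin\Z$. Let $\delta_c$ be
$1$ if $c\in\Z$ and $0$ otherwise.

\begin{definition}
For $c\in\C$ and indices $i\neq j$, put $x=z_i/z_j$ and
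\[ \tau^c_{i,j}:=\frac{x^{\{c\}}}{x-1}\,\frac{dx}{x}
=\frac{z_i^{\{c\}}z_j^{1-\{c\}}}{z_i-z_j}\,(\omega_i-\omega_j). \]
With two extra symbols $\circ$ and $*$, define
\[ \theta^c_{i,j}:=\tau^c_{i,j}+\delta_c\,\omega_i,\qquad
\theta^c_{i,\circ}:=\delta_c,\qquad
\theta^c_{i,*}:=\delta_c\,\omega_i. \]
\end{definition}

These forms are visibly closed and depend only on $c$ modulo $\Z$. Note that
$\theta^0_{i,j}=\omega_{i,j}$, and that
\begin{equation}\label{cuteqn}
\theta^c_{i,j}\wedge(\omega_j-\omega_i)=\delta_c\,\omega_i\wedge\omega_j.
\end{equation}

\begin{lemma}\label{rellemma}
Let $i\neq j$ be indices, and let $k$ be a third index or $*$. For all
$b,c\in\C$:
\begin{enumerate}
\item $\theta^c_{i,j}=\theta^{-c}_{j,i}$;
\item $\theta^b_{i,j}\wedge\theta^{b+c}_{j,k}
+\theta^{b+c}_{i,k}\wedge\theta^c_{j,i}
=\theta^b_{i,k}\wedge\theta^c_{j,k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is $\omega_{i,j}=\omega_{j,i}$ if $c\in\Z$, and follows from
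$\{c\}+\{-c\}=1$ otherwise. For $k=*$, part (2) reads $0=0$ if
$b+c\notin\Z$, and follows from (1) and \eqref{cuteqn} if $b+c\in\Z$.

Now let $(i,j,k)=(1,2,3)$, and put $e_1=\{b\}$, $e_2=\{c\}$,
$e_3=\{-b-c\}$. Their sum $e$ is $0$, $1$ or $2$. By (1), the claim is that
the sum of $\theta^{e_1}_{1,3}\wedge\theta^{e_2}_{2,3}$ over the cyclic
permutations of all subscripts is zero. We use the identity
\begin{equation}\label{cyceqn}
\sum_{\text{cyclic}}\frac{z_3^{\nu}}{(z_1-z_3)(z_2-z_3)}=0
\qquad(\nu=0,1).
\end{equation}
If $e=0$, all $e_i$ vanish, and the claim is \eqref{cyceqn} for $\nu=0$
multiplied by the cyclically invariant form $(dz_1-dz_3)\wedge(dz_2-dz_3)$.
If $e>0$, multiply \eqref{cyceqn} for $\nu=2-e$ by the cyclically invariant
form
\[ z_1^{e_1}z_2^{e_2}z_3^{e_3}\,
(\omega_1-\omega_3)\wedge(\omega_2-\omega_3). \]
This proves the claim with $\tau$ in place of $\theta$, which is enough if no
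$e_i$ vanishes. Otherwise exactly one vanishes, say $e_1$, and passing from
$\tau$ to $\theta$ adds
$\omega_1\wedge\theta^{e_2}_{2,3}+\theta^{e_3}_{3,2}\wedge\omega_1$ to the
sum. This is zero by (1).
\end{proof}

\begin{definition}
A \textbf{forest} on $I\subseteq\{1,\dots,n\}$ is a map
$F:I\to I\sqcup\{\circ,*\}$ with no cycles (in particular, no fixed points).
Unless stated otherwise, $I=\{1,\dots,n\}$. If $F(i)=j\in I$, we draw an edge
$i\to j$. We call $i$ an \textbf{open root} if $F(i)=\circ$, and a
\textbf{closed root} if $F(i)=*$. The \textbf{degree} of $F$ is the number of
vertices which are not open roots. The \textbf{load} $c_i$ of a vertex $i$ is
the sum of $a_k$ over the vertices $k$ with a directed path to $i$, including
$k=i$. The forest is \textbf{admissible} if every root has integer load, and
\textbf{rectified} if $i<j$ for every edge $i\to j$.
\end{definition}

\begin{definition}
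Let $\varepsilon(F)$ be the sign of the permutation which lists first the
open roots of $F$ and then its other vertices, each in increasing order.
Define
\[ \beta(F):=\varepsilon(F)\bigwedge_{i}\theta^{c_i}_{i,F(i)},\qquad
\bbeta(F):=z^{-a}\beta(F), \]
where the factors are taken in increasing order of $i$.
\end{definition}

These forms vanish unless $F$ is admissible. If it is, collecting powers of
$z_j$ by means of $c_j=a_j+\sum_{i\to j}c_i$ gives
\begin{equation}\label{expliciteqn}
\bbeta(F)=\varepsilon(F)\prod_j
z_j^{-\lfloor c_j\rfloor+\sum_{i\to j}\lceil c_i\rceil}\;
\gamma_1\wedge\dots\wedge\gamma_n.
\end{equation}
Here $\gamma_i$ is $1$ for an open root and $\omega_i$ for a closed root. For
an edge $i\to j$ it is $\omega_{i,j}$ if $c_i\in\Z$, and
$(\omega_i-\omega_j)/(z_i-z_j)$ if not. Thus $\bbeta(F)$ is regular on
$T(1,n)$, and $\beta(F)\in\Omega_a$. Formula \eqref{expliciteqn} is the
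definition of $\bbeta(F)$ in \cite[Section 4]{henderson}, except that
Henderson includes a constant factor $r$ for each open root. That
normalization affects none of the statements below.

\begin{example}
Let $n=4$ and all $a_i=-\frac12$. The chain $1\to2\to3\to4$ with closed root
has loads $-\frac12,-1,-\frac32,-2$. So
$\beta(F)=\tau^{1/2}_{1,2}\wedge\omega_{2,3}\wedge\tau^{1/2}_{3,4}
\wedge\omega_4$ and
\[ \bbeta(F)=\frac{z_2\,dz_1\wedge dz_2\wedge dz_3\wedge dz_4}
{(z_1-z_2)(z_2-z_3)(z_3-z_4)}, \]
in agreement with \cite[Example 4.9]{henderson}.
\end{example}

\begin{proposition}\label{spanprop}
Every $\beta(F)$ is a linear combination of forms $\beta(F')$ with $F'$
rectified. If $F$ is a single tree with open root, the $F'$ can be taken to
be such trees too.
\end{proposition}
\begin{proof}
Every forest is rectified with respect to some total order of its vertices,
and any two orders are connected by exchanges of consecutive elements. So let
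$F$ be rectified for an order in which $i$ immediately precedes $j$. It is
enough to express $\beta(F)$ by forests which are rectified for the order
with $i$ and $j$ exchanged.

If $F(i)\neq j$, then $F$ itself is one. Otherwise let $k=F(j)$, and write
the loads of $i,j$ as $b,b+c$. Alter $F$ at $i$ and $j$ only, by setting
\[ F_1(i)=k,\quad F_1(j)=i;\qquad F_2(i)=F_2(j)=k. \]
Both forests are rectified for the new order. The loads of $i,j$ become
$b+c,c$ in $F_1$ and $b,c$ in $F_2$, and no other load changes. Hence Lemma
\ref{rellemma} gives $\beta(F)=\pm\beta(F_1)$ if $k=\circ$, and
$\beta(F)=\pm\beta(F_1)\pm\beta(F_2)$ otherwise. If $F$ is a tree with open
root, so are the forests which occur in these equations.
\end{proof}

\section{Twisted cohomology of $T(1,n)$}
We now eliminate the variable $z_1$. Let $J$ be $\{2,\dots,n\}$ if
$a_1\notin\Z$, and $\{2,\dots,n,\circ,*\}$ if $a_1\in\Z$. Put
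$a(\circ)=a(*)=(a_2,\dots,a_n)$, and for $2\leq j\leq n$ let $a(j)$ be this
vector with $a_j$ replaced by $a_1+a_j$. The complexes $\Omega_{a(j)}$ are
formed in the variables $z_2,\dots,z_n$; with no variables, the complex is
$\C$.

\begin{proposition}\label{splitprop}
The map $(\eta_j)\mapsto\sum_j\theta^{a_1}_{1,j}\wedge\eta_j$ induces an
isomorphism
\[ \bigoplus_{j\in J}H^\bullet(\Omega_{a(j)})\isomto H^\bullet(\Omega_a). \]
\end{proposition}
\begin{proof}
Write $\Omega_a=P\oplus(\omega_1\wedge P)$, where $P$ consists of the forms
not involving $dz_1$. Let $D=z_1\,\partial/\partial z_1$ act on the
coefficients of such forms. For $2\leq j\leq n$ let $f_j$ be the coefficient
of $\omega_1$ in $\theta^{a_1}_{1,j}$; it is a monomial divided by $z_1-z_j$.
For $\eta\in P$ and $\eta_j\in\Omega_{a(j)}$ we have
\begin{equation}\label{modeqn}
d\eta\equiv\omega_1\wedge D\eta,\qquad
\theta^{a_1}_{1,j}\wedge\eta_j\equiv\omega_1\wedge f_j\eta_j\pmod P.
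\end{equation}

Let $R$ be the ring of regular functions on the configuration space of
$z_2,\dots,z_n$. The differences of $0,z_2,\dots,z_n$ are units of $R$. So,
by partial fractions, the regular functions on $T(1,n)$ form a free
$R$-module on the $z_1^m$ ($m\in\Z$) and the $(z_1-z_j)^{-l-1}$ ($j\geq2$,
$l\geq0$). In this basis we may replace $(z_1-z_j)^{-l-1}$ by
$(z_j/z_1)^{a_1}D^lf_j$. Indeed, the latter is a unit of $R$ times the
former, plus poles of lower order at $z_1=z_j$ and a Laurent polynomial in
$z_1$. Multiplying by $z^a$, we obtain
\[ P=\bigoplus_{m\in a_1+\Z}z_1^m\,\Omega_{a(\circ)}\ \oplus\
\bigoplus_{j=2}^n\bigoplus_{l\geq0}(D^lf_j)\,\Omega_{a(j)}. \]

Let $P_0$ be the summand with $m=0$, or zero if $a_1\notin\Z$, and let $K$ be
the sum of all the others. The operator $D$ acts as the scalar $m$ on
summands of the first kind, and raises $l$ by one on those of the second.
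Hence $D$ is injective on $K$, and
\[ P=P_0\oplus K=P_0\oplus\bigoplus_{j=2}^n f_j\,\Omega_{a(j)}\oplus DK. \]
Use the first decomposition for $P$ and the second for
$\Omega_a/P\cong\omega_1\wedge P$. By \eqref{modeqn}, $d$ is injective on
$K$, multiplication by $\theta^{a_1}_{1,j}$ is injective on $\Omega_{a(j)}$,
and
\[ \Omega_a=P_0\oplus(\omega_1\wedge P_0)\oplus
\bigoplus_{j=2}^n\bigl(\theta^{a_1}_{1,j}\wedge\Omega_{a(j)}\bigr)
\oplus(K\oplus dK). \]
The last summand is an acyclic subcomplex. The rest is
$\bigoplus_{j\in J}\theta^{a_1}_{1,j}\wedge\Omega_{a(j)}$. Since
$\theta^{a_1}_{1,j}$ is closed, the $j$th term is a subcomplex isomorphic to
$\Omega_{a(j)}$, up to a shift of degree and the sign of $d$.
\end{proof}

Propositions \ref{spanprop} and \ref{splitprop} together give the basis
theorem. Let $\varepsilon_n$ be the sign character of $S_n$, and let
$\varepsilon(w,F)$ be $-1$ to the number of pairs of open roots of $F$ whose
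order is reversed by $w$.

\begin{theorem}\label{mainthm}
\textup{(For rational $a$, see \cite[Theorem 4.5]{henderson}.)}
Let $a\in\C^n$, and let $H^p(1,n;a)$ be the span of the $\bbeta(F)$ for all
admissible forests $F$ of degree $p$.
\begin{enumerate}
\item Every form in $H^p(1,n;a)$ is $\nabla_a$-closed.
\item Taking classes gives $H^p(1,n;a)\isomto H^p(T(1,n),\CalL_a)$.
\item The $\bbeta(F)$ with $F$ admissible, rectified and of degree $p$ are a
basis of $H^p(1,n;a)$.
\item If $w\in S_n$ fixes $a$, then
$w.\bbeta(F)=\varepsilon_n(w)\,\varepsilon(w,F)\,\bbeta(w.F)$, where $w.F$ is
$F$ with its vertices relabelled by $w$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may work with $\beta(F)\in\Omega_a$. It is a product of closed forms,
which proves (1).

In a rectified forest no edge ends at $1$. Hence an admissible rectified
forest $F$ amounts to a choice of $j=F(1)\in J$ and of a rectified forest
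$F'$ on $\{2,\dots,n\}$ which is admissible for $a(j)$. The vertices
$2,\dots,n$ have the same loads in $F$ and $F'$, so
$\beta(F)=\pm\theta^{a_1}_{1,j}\wedge\beta(F')$. By Proposition
\ref{splitprop} and induction, starting from the empty forest, the classes of
these $\beta(F)$ are a basis of $H^\bullet(\Omega_a)$. In particular the forms
are linearly independent, and by Proposition \ref{spanprop} their span
contains the form of every forest. This proves (2) and (3).

Finally, $w$ takes the factor of $\beta(F)$ at $i$ to the factor of
$\beta(w.F)$ at $w(i)$. Restoring the order of the $1$-forms costs $-1$ for
each inversion of $w$ among the vertices which are not open roots. The total
is $\varepsilon_n(w)\varepsilon(w,F)\varepsilon(F)\varepsilon(w.F)$, as one
sees by computing the sign of $w$ with the open roots listed first in both
source and target. This proves (4).
\end{proof}

\begin{corollary}
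The dimension of $H^p(T(1,n),\CalL_a)$ is the number of admissible rectified
forests with $n-p$ open roots. It is zero if $\sum a_i\notin\Z$. If all
$a_i=s/n$ with $s\in\Z$, it is nonzero exactly when
$n-\gcd(s,n)\leq p\leq n$.
\end{corollary}
\begin{proof}
For the last statement, note that a forest is then admissible exactly when
the size of each tree is divisible by $n/\gcd(s,n)$.
\end{proof}

\section{Representations of the symmetric group}
Let $A_a:=z^aH^\bullet(1,n;a)$ be the span of the $\beta(F)$. Call a nonempty
set $B$ of vertices \textbf{admissible} if $\sum_{i\in B}a_i\in\Z$. For such
$B$, let $U_B(a)$ be the span of the $\beta(T)$ for trees $T$ on $B$ with open
root. By Proposition \ref{spanprop} and Theorem \ref{mainthm}, applied to $B$,
the $(|B|-1)!$ rectified trees give a basis of $U_B(a)$. Put
$\omega_B:=|B|^{-1}\sum_{i\in B}\omega_i$.

\begin{proposition}\label{blockprop}
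The wedge product gives an isomorphism
\[ \bigoplus_{\pi}\bigotimes_{B\in\pi}
\bigl(U_B(a)\otimes\C\{1,\omega_B\}\bigr)\isomto A_a, \]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ into admissible
blocks, the blocks being taken in any fixed order.
\end{proposition}
\begin{proof}
Let $T$ be a tree on $B$ with open root. By Lemma \ref{rellemma}(1), moving
the root does not change the factors attached to the edges. So for $i\in B$,
the form $\beta(T)\wedge\omega_i$ belongs, up to sign, to the same tree with
a closed root at $i$. Thus the image lies in $A_a$.

If $i\to j$ is an edge of $T$, then by \eqref{cuteqn} the form
$\beta(T)\wedge(\omega_j-\omega_i)$ either vanishes or belongs, up to sign, to
a forest on $B$ with two trees. Hence replacing the factor $\omega_i$ at each
closed root of $F$ by the average $\omega_B$ over its tree changes $\beta(F)$
only by forms of forests with more trees. Surjectivity follows by downward
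induction on the number of trees. The dimension of each side is the number of
admissible rectified forests.
\end{proof}

Let $\mu_m$ be the group of $m$th roots of unity, and $\psi_m$ its inclusion
in $\C^\times$. Embed $\mu_m$ in $S_m$ by sending a generator $\zeta$ to the
cycle $\sigma_m:=(1,2,\dots,m)$, and put $V_m:=\Ind_{\mu_m}^{S_m}(\psi_m)$.
Part (2) of the next result is \cite[Theorem (3.9)]{ls}. We use the
factorization found there by Lehrer and Solomon, and verify it on rational
functions.

\begin{proposition}\label{treeprop}
\begin{enumerate}
\item There are isomorphisms $U_B(a)\cong U_B(0)$ which are compatible with
relabelling the vertices together with their exponents.
\item As a representation of $S_m$,
$U_{\{1,\dots,m\}}(0)\cong\varepsilon_m\otimes V_m$.
\end{enumerate}
\end{proposition}
\begin{proof}
The form $\theta^c_{i,j}-d\log(t_i-t_j)$ is holomorphic near $t=0$. So if we
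pull back by $t\mapsto ht$ and let $h\to0$, then $\beta(T)$ tends to the form
of $T$ for $a=0$, written in the variables $t_i$ instead of $z_i$. Taking this
limit is linear, commutes with relabelling, and sends a basis to a basis. This
proves (1).

For (2), assume $m\geq2$ and put $p_T:=\prod_{i\to j}(z_i-z_j)$. When $a=0$ we
have $\beta(T)=\pm p_T^{-1}\bigwedge_{i<m}(dz_i-dz_m)$, and this wedge product
transforms by $\varepsilon_m$. We must therefore identify the span $V$ of the
$p_T^{-1}$ with $V_m$. Both have dimension $(m-1)!$, so it suffices to find a
generator of the $S_m$-module $V$ on which $\sigma_m$ acts by $\zeta$.

Inserting a new vertex $k$ into an edge $i\to j$ of a chain multiplies
$p_T^{-1}$ by $(z_k-z_j)^{-1}-(z_k-z_i)^{-1}$. By telescoping, attaching $k$
as a leaf to a vertex of a chain gives the sum of its insertions at all
positions before that vertex, including the start. By induction $V$ is spanned
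by chains, so it is generated by $f:=\prod_{i<m}(z_i-z_{i+1})^{-1}$.

Let $q=\zeta^{-1}$, and for $2\leq k\leq m$ put $x_k:=C_kL_k$, where
\[ C_k:=\frac1{z_k-z_1}\prod_{i<k}\frac1{z_i-z_{i+1}},\qquad
L_k:=z_k-z_1+\sum_{i<k}q^i(z_i-z_{i+1}). \]
Then $x_m$ is a combination of chains, $\sigma_m.x_m=\zeta x_m$, and
$x_2=(1-q)/(z_1-z_2)$. For $k\geq3$ write $u=z_{k-1}-z_k$, $v=z_k-z_1$ and
$S=\sum_{i<k-1}q^i(z_i-z_{i+1})$. The cycle $\sigma_{k-1}$ fixes $C_{k-1}$ and
sends $u$ to $-v$, so
\begin{align*}
(1-q\sigma_{k-1}).\frac{x_{k-1}}{u}
&=C_{k-1}\Bigl(\frac{S+u+v}{u}+\frac{S+q^{k-1}(u+v)}{v}\Bigr)\\
&=C_{k-1}\,\frac{u+v}{uv}\,(v+S+q^{k-1}u)=x_k.
\end{align*}
Since $\sigma_1,\dots,\sigma_{k-2}$ fix $u$, it follows that
$x_m=(1-q\sigma_{m-1})\cdots(1-q\sigma_1).f$. Each factor is invertible in
$\C S_m$, because $(q\sigma_k)^k=q^k\neq1$ for $0<k<m$. Hence $x_m$ generates
$V$.
\end{proof}

To state the consequences, suppose we are given for each $k\geq1$ a finite
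group $G_k$ and a representation $X_k$ of it. For a pair of partitions
$\lambda=(\lambda^1,\lambda^2)$, in which $k$ occurs $m_k(\lambda^1)$ and
$m_k(\lambda^2)$ times, put
\[ G[\lambda]:=\prod_k\,(G_k\wr S_{m_k(\lambda^1)})\times
(G_k\wr S_{m_k(\lambda^2)}). \]
This group acts on the tensor product which has one factor $X_k$ for each part
$k$ of $\lambda^1$ or $\lambda^2$. Let $X[\lambda]$ be that representation
twisted by the sign characters of the groups $S_{m_k(\lambda^1)}$. The
construction commutes with induction: if $X'_k=\Ind_{G_k}^{G'_k}X_k$, then
expanding the tensor product over cosets gives
\begin{equation}\label{stageseqn}
X'[\lambda]\cong\Ind_{G[\lambda]}^{G'[\lambda]}X[\lambda].
\end{equation}
From now on $n=rm$, and all $a_i=s/r$ with $\gcd(s,r)=1$.

\begin{corollary}\label{indcor}
\textup{(See \cite[Corollaries 4.13 and 4.16]{henderson}.)} We have
\[ \varepsilon_n\otimes H^p(T(1,n),\CalL_a)\cong
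\bigoplus_{\substack{|\lambda^1|+|\lambda^2|=m\\ \ell(\lambda^1)=n-p}}
\Ind_{G[\lambda]}^{S_n}X[\lambda], \]
where $(G_k,X_k)$ may be taken to be $(S_{rk},V_{rk})$ or
$(\mu_{rk},\psi_{rk})$. With the second choice, each $X[\lambda]$ is
one-dimensional.
\end{corollary}
\begin{proof}
The admissible blocks are those of size divisible by $r$. Expand the sum in
Proposition \ref{blockprop}, calling a block open or closed according as it
carries $1$ or $\omega_B$. The group $S_n$ permutes the summands. An orbit is
determined by the sizes $r\lambda^1$ of the open blocks and $r\lambda^2$ of
the closed ones; it lies in degree $n-\ell(\lambda^1)$, and its stabilizer is
$G[\lambda]$ with $G_k=S_{rk}$. By Proposition \ref{treeprop}, each $S_{rk}$
acts on its own factor as $\varepsilon_{rk}\otimes V_{rk}$. Exchanging two
blocks of size $d$ is a permutation of sign $(-1)^d$. It swaps two forms of
degree $d-1$ if the blocks are open, and of degree $d$ if they are closed.
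After the twist by $\varepsilon_n$, a sign therefore remains in the open case
only, and the summand is $X[\lambda]$. The second choice follows from the
first by \eqref{stageseqn}.
\end{proof}

Let $W(r,m):=\mu_r\wr S_m$. It acts on $T(r,m)$ by monomial matrices, with
determinant $\rmdet_m$, and it embeds in $S_n$ through its action on
$\mu_r\times\{1,\dots,m\}$. In $W(r,k)$, the diagonal $\mu_r$ and the cycle
$\sigma_k$ generate a group $\mu_r\times\mu_k$ which acts simply transitively
on the $rk$ points.

\begin{lemma}\label{charlemma}
\textup{(See \cite[Theorem 2.11]{henderson}.)}
The character $\chi_k(\eta,\xi):=\eta^k\xi$ of $\mu_r\times\mu_k$ induces to
the representation $V_{rk}$ of $S_{rk}$.
\end{lemma}
\begin{proof}
Let $d>1$ divide $rk$, and let $\ell$ be a prime factor of $d$. If
$\ell\mid k$, then $\chi_k$ is nontrivial on $1\times\mu_\ell$. If not, then
$\ell\mid r$ and $\chi_k$ is nontrivial on $\mu_\ell\times1$. In both cases
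$\sum_{g^d=1}\chi_k(g)=0$. By M\"obius inversion, for every $d\mid rk$ the sum
of $\chi_k$ over the elements of order $d$ is the value of the M\"obius
function at $d$. These elements have cycle type $(d^{rk/d})$. So the induced
character depends only on the product $rk$, and the factorization $1\cdot rk$
gives $V_{rk}$.
\end{proof}

\begin{corollary}\label{wreathcor}
\textup{(See \cite{torus} and \cite[Corollary 4.17]{henderson}.)} We have
\[ \varepsilon_n\otimes H^p(T(1,n),\CalL_a)\cong
\Ind_{W(r,m)}^{S_n}\bigl(\rmdet_m\otimes H^{p-n+m}(T(r,m),\C)\bigr). \]
\end{corollary}
\begin{proof}
With $y_i=z_i^{1/r}$, the algebraic de Rham complex of $T(r,m)$ is
$\bigoplus_b\Omega_b$, where $b$ runs over $(\frac1r\Z/\Z)^m$. The summands
are the isotypic components for $\mu_r^m$, and $S_m$ permutes them. By Theorem
\ref{mainthm} the cohomology is $\bigoplus_bA_b$, which by Proposition
\ref{blockprop} is
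\[ \bigoplus_\pi\bigotimes_{B\in\pi}
\bigl(\widetilde U_B\otimes\C\{1,\omega_B\}\bigr),\qquad
\widetilde U_B:=
\bigoplus_{\substack{b\in(\frac1r\Z/\Z)^B\\ \sum b_i=0}}U_B(b). \]
Here $\pi$ runs over all partitions of $\{1,\dots,m\}$. The vectors $b$ in the
last sum correspond to the characters of $\mu_r^B$ which are trivial on the
diagonal $\mu_r$. So for $|B|=k$, Proposition \ref{treeprop} gives
\[ \widetilde U_B\cong U_B(0)\otimes\Ind_{\mu_r\times S_k}^{W(r,k)}(1)
\cong\varepsilon_k\otimes\Ind_{\mu_r\times\mu_k}^{W(r,k)}(1\times\psi_k). \]
Count signs as in Corollary \ref{indcor} and apply \eqref{stageseqn}. This
expresses $\varepsilon_m\otimes H^{p-n+m}(T(r,m),\C)$ as the sum of the
$\Ind_{G[\lambda]}^{W(r,m)}X[\lambda]$, over the same $\lambda$ as in that
corollary, with $(G_k,X_k)=(\mu_r\times\mu_k,1\times\psi_k)$.

The character $\varepsilon_m\rmdet_m$ is the product of the coordinates in
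$\mu_r^m$. Replacing $\varepsilon_m$ by $\rmdet_m$ therefore replaces $X_k$ by
$\chi_k$. After induction to $S_n$, Lemma \ref{charlemma} and
\eqref{stageseqn} allow us to replace $(\mu_r\times\mu_k,\chi_k)$ by
$(S_{rk},V_{rk})$, and we arrive at the sum in Corollary \ref{indcor}.
\end{proof}

Henderson states these two corollaries for each graded piece of the filtration
by the number of closed roots. That refinement follows as well. In a fixed
degree, the proof of Proposition \ref{blockprop} shows that the forests with
at least $l$ closed roots span exactly the summands with at least $l$ closed
blocks. So the $l$th graded piece consists of the terms with
$\ell(\lambda^2)=l$, and the isomorphisms above were obtained one $\lambda$ at
a time.

\end{document}
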